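# Topological Invariance, up to Cremona Moves, of Intersection Lattices in $\mathbb{CP}^d$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal A$ be a finite set of hyperplanes in $\mathbb{CP}^d$ with empty intersection, $L(\mathcal A)$ its intersection lattice, and $M(\mathcal A)$ its complement. Jiang and Yau proved that the topological type of $M(\mathcal A)$ determines $L(\mathcal A)$ when $d=2$. This fails for $d\ge 3$. For every $d$ and every irreducible $\mathcal A$, we find all lattices of arrangements with complement homeomorphic to $M(\mathcal A)$. For reducible arrangements we show that homotopy equivalent complements are diffeomorphic.

**Main Theorem.** *If $\mathcal A$ is irreducible, the topological type of $M(\mathcal A)$ determines the lattices of the prime factors of $\mathcal A$ up to Cremona moves. This ambiguity cannot be reduced.*

It follows that $L(\mathcal A)$ itself is determined when $\mathcal A$ stays irreducible on all its intersections of codimension at most two. We also find central arrangements in $\mathbb C^3$ with diffeomorphic complements and different lattices.

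Write $\mathcal A=\{H_i\}_{i\in E}$ with $H_i=\{\ell_i=0\}\subset\mathbb{CP}^d$. We always assume $d\geq1$ and $\bigcap H_i=\varnothing$. The forms $\ell_i$ define a matroid $\mathsf A$ of rank $d+1$ whose lattice of flats is $L(\mathcal A)$. Let $R\subset\mathbb C^E$ be the space of relations $\sum c_i\ell_i=0$, and $R(S)$ the subspace of those supported on $S$. Then $M(\mathcal A)$ is the subvariety of $T=(\mathbb C^*)^E/\mathbb C^*$ with equations $\sum c_iz_i=0$, $c\in R$. Let $K(\mathcal A)$ be the boundary of a regular neighborhood of $\bigcup H_i$, and $\mathcal A^X$ the arrangement induced on $X\in L(\mathcal A)$.

Jiang and Yau [12, 13] settled the case $d=2$ by applying Waldhausen's classification of graph manifolds to $K(\mathcal A)$. The homotopy type does not suffice, by Falk [8], and the converse fails, by Rybnikov [19]. Eschenbrenner and Falk [6] used parallel connections to show that the theorem breaks down in higher rank.

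Shaw and Werner [20] studied the related problem of finding the isomorphisms between Bergman fans. They introduced Cremona maps of matroids, treated rank three and modularly complemented matroids, and asked when Cremona maps and matroid automorphisms generate all automorphisms of the fan. We know of no earlier analogue of the Jiang–Yau theorem for general $d$.

We call $\mathcal A$ *irreducible* if $\mathsf A$ is connected. This is equivalent to $\chi(M(\mathcal A))\ne0$ [3]. The arrangement induced on a point counts as irreducible. An irreducible $\mathcal A$ is *prime* if every $\mathcal A^{H_i}$ is irreducible. If $\mathcal A$ is irreducible but not prime, then for some $i$ there is a partition $E-i=C_1\sqcup C_2$ into nonempty sets with $R=R(C_1\cup i)\oplus R(C_2\cup i)$. The sets $C_1\cup i$ and $C_2\cup i$ define irreducible arrangements, and the coordinates $\ell_j/\ell_i$ show that $M(\mathcal A)$ is the product of their complements. Repeating this, we obtain *prime factors* $\mathcal A_1,\dots,\mathcal A_n$ with $M(\mathcal A)=\prod M(\mathcal A_s)$.

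Now let $B\subset E$ with $|B|\ge3$, and assign to each $i\notin B$ a pair $\{p,q\}\subset B$. Let $E_{pq}$ consist of $p$, $q$ and the elements assigned to $\{p,q\}$. Suppose that the spaces $R(E_{pq})$ span $R$. Consider the involution of $T$ given by
$$\tilde z_p=1/z_p\quad(p\in B),\qquad \tilde z_i=z_i/(z_pz_q)\quad(i\in E_{pq}-B).$$
An equation from $R(E_{pq})$, divided by $z_pz_q$, is linear in $\tilde z$. So the involution maps $M(\mathcal A)$ onto the complement of another arrangement. We say that this arrangement arises from $\mathcal A$ by a *Cremona move*. When $B$ is a basis, this is the Cremona map of [20], also used in [17].

The precise form of the main theorem is as follows.

**Main Theorem.** *Let $\mathcal A$ and $\mathcal A'$ be irreducible arrangements in $\mathbb{CP}^d$ with prime factors $\mathcal A_1,\dots,\mathcal A_n$ and $\mathcal A'_1,\dots,\mathcal A'_{n'}$. Suppose that*

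(a) *$M(\mathcal A)$ and $M(\mathcal A')$ are homeomorphic, or just properly homotopy equivalent; or*

(b) *$d\ge3$, and $K(\mathcal A)$ and $K(\mathcal A')$ are homotopy equivalent.*

*Then $n=n'$ and, after renumbering, each $L(\mathcal A'_s)$ is isomorphic to the lattice of an arrangement obtained from $\mathcal A_s$ by finitely many Cremona moves.*

*Conversely, if this conclusion holds, some arrangement with lattice $L(\mathcal A')$ has complement biholomorphic to $M(\mathcal A)$.*

**Corollary 1.** *Suppose that $\mathcal A^X$ is irreducible for every nonempty $X\in L(\mathcal A)$ of codimension $0$, $1$ or $2$. If $M(\mathcal A')$ is homeomorphic to $M(\mathcal A)$, then $L(\mathcal A')\cong L(\mathcal A)$.*

For $d=2$ this hypothesis says that $\mathcal A$ is nonexceptional in the sense of [12]. For $d\ge 3$ the condition in codimension two cannot be dropped.

**Corollary 2.** *There are prime arrangements of ten planes in $\mathbb{CP}^3$ with biholomorphic complements and nonisomorphic lattices.*

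Reducible arrangements behave in the opposite way.

**Theorem 3.** *If two reducible arrangements in $\mathbb{CP}^d$ have homotopy equivalent complements, then their complements are diffeomorphic.*

For a line arrangement $\mathcal A$, the complement of the associated central arrangement in $\mathbb C^3$ is $M(\mathcal A)\times\mathbb C^*$. This is also the complement of a reducible arrangement in $\mathbb{CP}^3$. Hence Falk's pairs [8] have diffeomorphic central complements, although their lattices differ. Theorem 3 reduces the reducible case to the homotopy classification of complements, which we do not attempt.

We treat irreducible arrangements first. The topology will give us the Bergman fan, and we shall then find all arrangements with that fan.

Put $N=H_1(M(\mathcal A),\mathbb Z)=\mathbb Z^E/\mathbb Z(1,\dots,1)$, and let $e_S$ be the sum of the meridians $e_i$, $i\in S$. The dual $N^\vee$ is the character group of $T$, and also the group of units on $M(\mathcal A)$ modulo constants.

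Let $\tau\subset N_{\mathbb R}$ be a cone of the normal fan of the base polytope of $\mathsf A$. The bases of maximal $x$-weight, for $x$ in the relative interior of $\tau$, form a matroid $\mathsf A_\tau$. Its connected components are the *blocks* of $\tau$. The *Bergman fan* $\Sigma=\Sigma(\mathcal A)$ consists of the $\tau$ for which $\mathsf A_\tau$ has no loops. A *wall* is a cone of $\Sigma$ of dimension $d-1$. We use the following facts [2, 9].

1. $\Sigma$ is pure of dimension $d$. Its support is the tropicalization of $M(\mathcal A)$, with multiplicities one. It is subdivided by the *fine cones*, spanned by $e_{F_1},\dots,e_{F_k}$ for chains of proper nonempty flats. An interior point of such a cone has matroid $\bigoplus_t(\mathsf A|F_{t+1})/F_t$, where $F_0=\varnothing$ and $F_{k+1}=E$.
2. The span $\langle\tau\rangle$ consists of the vectors constant on blocks. If $x\in\tau$, every basis of $\mathsf A_\tau$ meets each set $\{i: x_i\ge t\}$ in a basis of that set.
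3. The star of $\tau$, modulo $\langle\tau\rangle$, is the product of the Bergman fans of the blocks. The maximal cones containing $\tau$ are connected through walls containing $\tau$.
4. If $\mathcal A$ is irreducible, no cone contains a line. The rays are spanned by the $e_F$ for which $F$ is a proper nonempty flat and $\mathsf A|F$, $\mathsf A/F$ are connected.

The blocks of a cone and their ranks give the affine span of the dual face of the polytope, so they determine the cone. The blocks of a maximal cone all have rank one. Thus a maximal cone is determined by its span [15, Theorem 4.2], and $\Sigma$ is determined by its support.

A wall $\tau$ has exactly one block $C$ of rank two. If $Q_1,\dots,Q_m$ are the parallel classes of $C$, then $m\geq3$ and $\tau$ lies in $m$ maximal cones. The $k$th of them splits $C$ into $Q_k$ and $C-Q_k$, and lies on the side of $e_{Q_k}$. Modulo $\langle\tau\rangle$, the only relation among these vectors is $\sum e_{Q_k}=0$.

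**Lemma 4.** *If $\mathcal A$ is irreducible, then $N=\bigoplus N_s$ and $\Sigma(\mathcal A)=\prod\Sigma(\mathcal A_s)$. The spaces $N_s\otimes\mathbb R$ are the spans of the connected components of the linear matroid of the rays of $\Sigma(\mathcal A)$.*

*Proof.* Tropicalization respects products, so every ray lies in some $N_s\otimes\mathbb R$. The meridians of the prime arrangement $\mathcal A_s$ span rays, and they form a circuit spanning $N_s$. ∎

Let $Y$ be the wonderful compactification of $M=M(\mathcal A)$ obtained by blowing up all intersections [4]. Its boundary $D$ has simple normal crossings. It has one component $D_F$, with meridian $e_F$, for each proper nonempty flat $F$. Distinct components $D_{F_1},\dots,D_{F_d}$ meet, in a single point, exactly when the flats form a chain.

Call $a\in N^\vee_{\mathbb Q}$ *generic* if no $a(e_F)$ is an integer. Let $\mathcal L_a$ be the unitary local system with monodromy $\exp(-2\pi i a)$. Let $\operatorname{sig}_{\mathcal A}(a)$ be the signature of the Hermitian form $i^{d^2}\int\xi\wedge\bar\eta$ on $H^d_c(M,\mathcal L_a)$. For $d=1$ it was computed by Deligne and Mostow [5].

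If $a=u/m$ with $u\in N^\vee$, then $\mathcal L_a$ is defined by the connection $\mathrm d+\frac1m\,\mathrm d\log u$. The extension of this connection with residues in $[0,1)$ is $\mathcal O_Y(Z_a)$, where
$$Z_a=\sum_F\lfloor a(e_F)\rfloor D_F .$$
Since $M$ is affine, the Hodge theory of cyclic covers gives the following.

**Theorem 5** (cf. [7, §§2–3], [21]). *For generic $a$, the map $H^*_c(M,\mathcal L_a)\to H^*(M,\mathcal L_a)$ is an isomorphism, and both groups vanish outside degree $d$. The group $H^q(Y,\Omega^p(\log D)(Z_a))$ vanishes for $p+q\ne d$. For $p+q=d$, its dimension is the Hodge number $h^{p,q}$ of $H^d(M,\mathcal L_a)$.*

**Lemma 6.** *For generic $a$, we have $\operatorname{sig}_{\mathcal A}(a)=\sum_p\chi\bigl(Y,\Omega^p(\log D)(Z_a)\bigr)$.*

*Proof.* The group $H^d_c(M,\mathcal L_a)$ is an eigenspace in the compactly supported cohomology of a cyclic cover of $M$. By Theorem 5 it embeds, with its Hodge decomposition, in the cohomology of a smooth equivariant projective compactification of the cover. Its image is primitive for an invariant ample class, because $H_c^{d+2}(M,\mathcal L_a)=0$. The Hodge–Riemann relations give the signature $\sum(-1)^qh^{d-q,q}$. This equals the stated sum by Theorem 5. ∎

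From now on primes refer to $\mathcal A'$.

**Lemma 7.** *Under* (a) *or* (b) *there is an identification $N=N'$ such that, for a fixed sign, $\operatorname{sig}_{\mathcal A}\pm\operatorname{sig}_{\mathcal A'}$ is constant on the $a$ that are generic for both arrangements.*

*Proof.* A proper homotopy equivalence preserves twisted cohomology with compact supports, cup products, and the fundamental class up to sign. This settles (a).

For (b), let $\overline M$ be the compact exterior of $\mathcal A$, with boundary $K$. By duality $H_k(\overline M,K)=0$ for $k<d$, so $H_1(K)=N$. The same holds for $\mathcal A'$, and the given equivalence identifies $N$ with $N'$. Gluing $\overline M$ to $\overline M'$ along it gives an oriented finite Poincaré complex, over which every character of $N$ extends.

For generic $a$, Theorem 5 gives $H^*(K,\mathcal L_a)=0$. So the twisted signature of the glued complex is $\operatorname{sig}_{\mathcal A}(a)\pm\operatorname{sig}_{\mathcal A'}(a)$. The twisted signatures of a finite Poincaré complex are the ranks of one $K$-theory class on the torus of unitary characters [10]. They are therefore constant. ∎

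The key point is that the jumps of the signature detect the cones.

**Lemma 8.** *Assume* (a) *or* (b)*. Let $0=W_0\subset W_1\subset\dots\subset W_d$ be rational subspaces of $N_{\mathbb R}$ with $\dim W_k=k$. They are the spans of a chain of cones of $\Sigma$ if and only if they are the spans of a chain of cones of $\Sigma'$.*

*Proof.* Choose rational vectors $b_k\in W_k-W_{k-1}$, and $\alpha_k\in N^\vee_{\mathbb Q}$ with $\alpha_k(b_l)=\delta_{kl}$. Choose $a_0\in N^\vee_{\mathbb Q}$ vanishing on $W_d$ and nonintegral on all $e_F$ and $e'_{F'}$ outside $W_d$. For $s\in\{\pm1\}^d$ and small rational $\delta>0$, put
$$a_s=a_0+\sum_k s_k\delta^{d+1-k}\alpha_k,\qquad x_s=\sum_k s_k\delta^kb_k .$$
If $e_F\in W_k-W_{k-1}$, then $\lfloor a_s(e_F)\rfloor$ is $0$ or $-1$ according as $s_k\alpha_k(e_F)$ is positive or negative. The other coefficients of $Z_{a_s}$ do not depend on $s$. Hence $Z_{a_s}=Z_0+\frac12\sum s_kZ_k$, where $Z_0$ is independent of $s$ and
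$$Z_k=\sum_{e_F\in W_k-W_{k-1}}\operatorname{sgn}\alpha_k(e_F)\,D_F\qquad(1\le k\le d).$$
By Lemma 6 and Riemann–Roch, $\operatorname{sig}_{\mathcal A}(a)$ is a polynomial in $Z_a$ with leading term $2^dZ_a^d/d!$. Therefore
$$J:=2^{-d}\sum_s s_1\cdots s_d\operatorname{sig}_{\mathcal A}(a_s)=Z_1\cdots Z_d .$$
Lemma 7 gives $J=\pm J'$.

For a $d$-dimensional polyhedral cone $\gamma\subset W_d$ containing no line, put $j(\gamma)=\sum_s s_1\cdots s_d\,\mathbf 1_\gamma(x_s)$, with $\delta$ small. The points $x_s$ lie on no facet, so $j$ is additive under subdivision. The terms cancel in pairs as $s_d$ varies, unless $W_{d-1}$ is spanned by a facet of $\gamma$. By induction, $j(\gamma)=0$ unless every $W_k$ is spanned by a face $\gamma_k$. In that case $j(\gamma)$ is the product of the signs of $\alpha_k$ on $\gamma_k$.

Expanding $Z_1\cdots Z_d$, we see that $J$ is the sum of $j(\gamma)$ over the fine cones spanning $W_d$. These cones subdivide the unique maximal cone of $\Sigma$ spanning $W_d$, if there is one. So $J\neq0$ exactly when the flag comes from a chain of cones of $\Sigma$. ∎

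Lemma 8 does not distinguish a ray from its negative. To recover the signs we need a fact about line arrangements. Let $u$ span a ray of a two-dimensional Bergman fan, and let $u_1,\dots,u_m$ span the adjacent rays. There is a relation $\sum\lambda_ku_k=\beta_uu$ with all $\lambda_k>0$, unique up to scale. So the sign of $\beta_u$ is well defined.

**Lemma 9.** *Let $S$ and $S'$ be linearly isomorphic to Bergman fans of irreducible line arrangements. Suppose that the rays of $S$ have two colors, that adjacent rays have different colors, and that $S'$ is obtained by reversing the rays of one color. Then every $\beta_u$ is zero.*

*Proof.* The reversal changes the sign of every $\beta_u$. In a product of two one-dimensional fans all $\beta_u$ vanish. So if some $\beta_u\neq0$, both arrangements are prime.

The rays of a prime line arrangement correspond to its lines and to its points of multiplicity at least three. Such a point has $\beta>0$. A line through $t$ such points has $\beta=t-1$. Two lines with $t=0$ would form a triangle with any third line, and the coloring forbids this. So each of $S$, $S'$ has at most one negative ray.

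Hence $S$ also has at most one positive ray. Its arrangement then has at most one point of multiplicity at least three, and at most one line that contains no such point. It is a near-pencil, which is reducible, a contradiction. ∎

**Theorem 10.** *Under* (a) *or* (b)*, an isomorphism $N\to N'$ carries $\Sigma$ onto $\Sigma'$.*

*Proof.* We construct a piecewise linear map $\psi$ from $\Sigma$ to $\Sigma'$ and show that it is linear.

*Step 1.* By Lemma 8 there is a bijection $\sigma\mapsto\sigma'$ of maximal cones such that the faces of $\sigma$ and $\sigma'$ have the same spans. Each ray $v$ of $\sigma$ gives a ray $\epsilon_vv$ of $\sigma'$, with $\epsilon_v=\pm1$. Let $W_\pm$ be the span of the rays with $\epsilon_v=\pm1$.

A linear form defining a facet of $\sigma$ has constant sign on both $\sigma$ and $\sigma'$, so it vanishes on $W_+$ or on $W_-$. These forms have no common zero other than $0$, so $\langle\sigma\rangle=W_+\oplus W_-$. The involution $\psi_\sigma$ equal to $\pm1$ on $W_\pm$ maps $\sigma$ onto $\sigma'$.

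Fix the span $W$ of a wall, and consider the lines $\langle\sigma\rangle/W$ for all $\sigma$ with a facet spanning $W$. They lie in $N_{\mathbb R}/W=\bigoplus_C\mathbb R^C/\mathbb R(1,\dots,1)$, where $C$ runs over the blocks. The lines around one wall form a circuit in the summand of its block of rank two. Different walls spanning $W$ have different blocks of rank two. So two of these cones $\sigma$ share their facet in $W$ exactly when their lines lie in a common circuit.

This condition is the same for $\Sigma$ and $\Sigma'$. Thus if $\sigma_1,\sigma_2$ share a wall $\tau$, then $\psi_{\sigma_1}(\tau)=\psi_{\sigma_2}(\tau)$. This cone contains no line, so the two maps agree on $\tau$. By fact 3, the $\psi_\sigma$ glue to a map $\psi$. By symmetry, $\psi$ induces an isomorphism of the posets of cones.

*Step 2.* Let $\sigma_1,\dots,\sigma_m$ be the maximal cones containing a wall $\tau$. We claim that
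$$\sum_k\psi_{\sigma_k}(v_k)=\psi_\tau\Bigl(\sum_k v_k\Bigr)\quad\text{whenever }v_k\in\langle\sigma_k\rangle\text{ and }\sum_k v_k\in\langle\tau\rangle, \tag{1}$$
where $\psi_\tau$ is the linear extension of $\psi|_\tau$.

In both fans the directions around the wall satisfy a unique relation, and its coefficients are positive. So all $\psi_{\sigma_k}$ act on $\langle\sigma_k\rangle/\langle\tau\rangle$ by the same sign $\epsilon$. It suffices to check (1) for one family of $\epsilon$-eigenvectors $v_k$ pointing into the $\sigma_k$, with sum $b\in\langle\tau\rangle$. We must show that $\psi_\tau(b)=\epsilon b$.

Suppose not. The eigenspaces of $\psi_\tau$ split $\tau$ as $\tau_\epsilon\times\tau_{-\epsilon}$. There is a facet $\eta$ of $\tau$ containing $\tau_\epsilon$ with $b\notin\langle\eta\rangle$. Let $S$ and $S'$ be the stars of $\eta$ and $\psi(\eta)$, modulo $\langle\eta\rangle$. By fact 3 and Lemma 4, they are linearly isomorphic to Bergman fans of irreducible line arrangements.

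The map $\psi$ acts by a sign on each ray of $S$, and we have seen that all neighbors of a ray have the same sign. The ray $u=\tau/\eta$ has sign $-\epsilon$, and its neighbors, spanned by the $v_k$, have sign $\epsilon$. By connectedness, adjacent rays of $S$ always have opposite signs. But $\beta_u\ne0$, since $b\notin\langle\eta\rangle$. This contradicts Lemma 9 and proves (1).

*Step 3.* The rest is a known property of piecewise linear functions on Bergman fans (cf. [1]). Let $F\subset G$ be flats whose ranks differ by two, and let $F_1,\dots,F_m$ be the flats between them. Then
$$\sum_k e_{F_k}=e_G+(m-1)e_F .$$
Extend $F\subset G$ to a chain that omits only the rank between them. If $m=2$, all these vectors lie in one maximal cone. If $m\ge3$, the chain lies in a wall and (1) applies. In both cases $\psi$ respects the relation.

Induction on rank now gives $\psi(e_G)=\sum_{i\in G}\psi(e_i)$ for every flat $G$, including $G=E$. So $\psi$ is the restriction of a linear map. Every ray is an eigenvector with eigenvalue $\pm1$. By Lemma 4, the map is $\pm1$ on each $N_s$, and so it preserves $N$. ∎

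We return from fans to arrangements by a result recorded by Katz and Payne.

**Theorem 11** (cf. [14, Proposition 4.2]). *A subvariety of $T$ whose tropicalization is the Bergman fan of a matroid on $E$, with multiplicities one, is the intersection of $T$ with a linear space realizing that matroid.*

An isomorphism $N\to N'$ induces an isomorphism $T\to T'$. If it carries $\Sigma$ to $\Sigma'$, then by Theorem 11 it carries $M(\mathcal A)$ to the complement of an arrangement with lattice $L(\mathcal A')$. This proves the converse part of the main theorem, since Cremona moves preserve the fan up to isomorphism and the fan is the product of the fans of the factors.

Now assume (a) or (b). By Theorem 10 and Lemma 4, we have $n=n'$ and, after renumbering, $\Sigma(\mathcal A_s)\cong\Sigma(\mathcal A'_s)$. So $M(\mathcal A_s)$ is isomorphic to the complement of an arrangement with lattice $L(\mathcal A'_s)$. The main theorem is therefore a consequence of the next result.

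**Theorem 12.** *If $\mathcal A$ and $\mathcal A'$ are prime, every algebraic isomorphism $M(\mathcal A)\to M(\mathcal A')$ is a composite of Cremona moves and a projective transformation.*

The isomorphism identifies the units on the two complements, so $N=N'$ and $\Sigma=\Sigma'$. Each $e_i$ spans a ray, so $e_i=e'_{G_i}$ for a flat $G_i$ of $\mathsf A'$. Comparing divisors and rescaling the $\ell'_j$, we find that the isomorphism is given by
$$\ell'_j=m_j:=\prod_{i\,:\,j\in G_i}\ell_i\qquad(j\in E').$$
The $m_j$ have a common degree $k$, and $R'$ is the space of linear relations among them. We need three lemmas.

**Lemma 13.** *For each flat $F$ of rank two in $\mathsf A$, some basis of $R'$ contains a basis of $R'(G_a)$ for every $a\in F$.*

*Proof.* Any two subspaces have such a basis, so let $|F|\ge3$. Take a maximal chain of flats through $F$ and omit its member of rank one. The resulting fine cone lies in a wall $\tau$ containing $e_F$. The maximal cones around $\tau$ are indexed by $a\in F$, and $e_a\in\sigma_a-\langle\tau\rangle$.

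Now describe $\tau$ in terms of $\mathsf A'$. It has a block $C$ of rank two with parallel classes $Q_a$, $a\in F$. The set $G_a$ is a union of blocks of $\sigma_a$, and $G_a\cap C=Q_a$. The function $w(j)=\#\{a\in F: j\in G_a\}$ represents $e_F\in\tau$. Put $P=\{j:w(j)\ge2\}$, which is disjoint from $C$.

Let $I$ consist of one element from each block of $\tau$ of rank one, and choose $q_a\in Q_a$. For $b\ne a$, the set $I\cup\{q_a,q_b\}$ is a basis of $\mathsf A'_{\sigma_a}$. By fact 2, $(I\cap G_a)\cup\{q_a\}$ is a basis of $G_a$, and $I\cap P$ is a basis of $P$.

For each remaining $j\in G_a$, let $c^j$ be the relation expressing $\ell'_j$ through $I\cup\{q_a\}$. These relations form a basis of $R'(G_a)$. If $j$ lies in two of the sets $G_a$, then $j\in P$. In that case $c^j$ involves only $j$ and $I$, so it does not depend on $a$. All the $c^j$ together are independent, since each has its own coordinate $j$. Extend them to a basis. ∎

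**Lemma 14.** *The space $R$ has a basis $c^1,\dots,c^\nu$ with the following property. For each $s$ there is an injection $i\mapsto j(i)$ from the support of $c^s$ to $E'$ with $\ell_i/\ell_{i'}=\ell'_{j(i)}/\ell'_{j(i')}$.*

*Proof.* We work on $\mathbb C^{d+1}$ and regard the $H_i$ as linear hyperplanes. For $c\in R'$ put
$$(\Phi c)_i=\sum_{j\in G_i}c_jm_j/\ell_i .$$
Differentiating $\sum c_jm_j=0$ gives $\sum_i(\Phi c)_i\,\mathrm d\ell_i=0$. So $\Phi(x)$ maps $R'$ to $R$. It is a square matrix of forms of degree $k-1$.

Let $\Lambda$ be the incidence matrix of the relation $j\in G_i$. It represents the identification $N'^\vee=N^\vee$, so it is injective on vectors with sum zero. We have
$$\bigl(\ell_i(\Phi c)_i\bigr)_i=\Lambda\,(c_jm_j)_j. \tag{2}$$
Hence $\Phi$ is invertible off the arrangement.

If $c\in R'(G_i)$, then $\Phi c$ is divisible by $\ell_i$: its $i$th entry is zero, and every term of its other entries contains $\ell_i$. Take a basis of $R'(G_i)$ and a basis of a complementary subspace. Form the vectors $(c_jm_j/\ell_i)_j$ for the first and $(c_jm_j)_j$ for the second. At a generic point of $H_i$ they are independent, as one sees by looking first at the coordinates outside $G_i$. By (2), the corresponding vectors $\Phi c/\ell_i$ and $\Phi c$ are independent there too. Thus $\ker\Phi=R'(G_i)$ at a generic point of $H_i$, and
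$$\det\Phi=\mathrm{const}\cdot\prod_i\ell_i^{\dim R'(G_i)} .$$

Fix a flat $F$ of rank two. Lemma 13 gives commuting projections $\Pi_a$ of $R'$ onto $R'(G_a)$, $a\in F$. The matrix $\Psi=\Phi\prod_{a\in F}\ell_a^{-\Pi_a}$ is polynomial, and it is invertible off $\bigcup_{i\notin F}H_i$. Moreover,
$$\theta:=\mathrm d\Phi\,\Phi^{-1}=\mathrm d\Psi\,\Psi^{-1}+\sum_{a\in F}\Psi\Pi_a\Psi^{-1}\,\mathrm d\log\ell_a .$$
So the residue $\rho_a$ of $\theta$ along $H_a$ is an idempotent. Letting $F$ vary, we see that $\rho_a$ is regular outside a subset of codimension two in $H_a$. It is also invariant under scaling, so it is constant. Evaluating at a generic point of $\bigcap_{a\in F}H_a$ shows that the $\rho_a$, $a\in F$, commute. Hence all the $\rho_i$ commute.

The form $\theta-\sum\rho_i\,\mathrm d\log\ell_i$ is regular on $\mathbb C^{d+1}$ and invariant under scaling, so it vanishes. Therefore $\prod\ell_i^{-\rho_i}\cdot\Phi$ is constant. Diagonalizing the $\rho_i$, we obtain bases $c^s$ of $R$ and $c'^s$ of $R'$ with
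$$\Phi c'^s=\mu_sc^s,$$
where $\mu_s$ is a product of $k-1$ distinct forms $\ell_i$.

If $\ell_i$ divides $\mu_s$, then $c'^s$ lies in the generic kernel of $\Phi$ along $H_i$, so it is supported on $G_i$. Thus $m_j=\mu_s\ell_{i(j)}$ for every $j$ in the support of $c'^s$, and the $i(j)$ are distinct. The definition of $\Phi$ now shows that $c^s$ is the relation $\sum_j c'^s_j\ell_{i(j)}=0$. ∎

The coordinates $z_i$ are the vertices $v_i$ of a unimodular simplex $\Delta$ in $N^\vee_{\mathbb R}$, defined up to translation, whose edge vectors are the characters $\ell_i/\ell_{i'}$. Likewise $\mathcal A'$ gives a simplex $\Delta'$.

For any simplex and any data $B$, $E_{pq}$ as above, define the *flip* to be the simplex with vertices $-v_p$ for $p\in B$ and $v_i-v_p-v_q$ for $i\in E_{pq}-B$. The face on $E_{pq}$, translated by $-v_p-v_q$, is a face of the flip.

Let $\mathcal F$ be a family of simplices of positive dimension, taken up to translation, that contains the edges of its members. A simplex *carries* $\mathcal F$ if every member is a translate of one of its faces. The segments in $\mathcal F$ then form a graph on its vertices. The cycle matroid of this graph is the linear matroid of the segments. A flip is *admissible* if each member of $\mathcal F$ lies in one of the sets $E_{pq}$. The flip then carries $\mathcal F$ again.

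The next lemma adapts Whitney's argument on 2-isomorphic graphs [22].

**Lemma 15.** *Let $\Delta$ and $\Delta'$ be unimodular simplices of full dimension in the same lattice, both carrying $\mathcal F$. Suppose that the graph $\Gamma$ on the vertices of $\Delta$ is 2-connected, with at least three vertices. Then admissible flips turn $\Delta$ into a translate of $\Delta'$.*

*Proof.* The graph $\Gamma'$ on the vertices of $\Delta'$ has the same cycle matroid, so it is also 2-connected. We use induction on the number of vertices.

*Case* a. $\Gamma$ is a cycle. Its edge vectors have sum zero, and $\Delta$, $\Delta'$ correspond to two cyclic orders of them. If $\mathcal F$ contains a triangle, both simplices are translates of it. Otherwise, let $B$ consist of three consecutive vertices and assign all others to the outer pair. This flip is admissible and interchanges two consecutive edge vectors. Such interchanges produce every order.

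*Case* b. $\Gamma$ is 3-connected. By Whitney's theorem [22], the bijection of edges comes from an isomorphism $\Gamma\to\Gamma'$. Corresponding edge vectors agree up to a sign. The sign is constant on each cycle, hence constant. So $\Delta'$ is a translate of $\Delta$ or of $-\Delta$. In the second case $\mathcal F$ consists of segments, since no triangle is a translate of its negative. The flip in which $B$ is the whole vertex set is then admissible.

*Case* c. Neither of these holds. Two vertices separate $\Gamma$ into two chains of 2-connected subgraphs and single edges, each chain having at least three vertices. The chains are not both paths. So $\Gamma$ has a 2-connected subgraph $\Theta$ that meets the remaining edges in just two vertices $p,q$, with at least three vertices on each side. The spans of the two sets of edges meet in the line through $\alpha=v_p-v_q$.

In $\Gamma'$, the edges of $\Theta$ again form a 2-connected subgraph. Each component of the remaining edges meets it in some number $t\ge2$ of vertices, and contributes $t-1$ to the dimension of the intersection of the spans. So there is one component, and $t=2$. Since $\alpha$ is primitive, it is an edge vector of $\Delta'$. Add it to $\mathcal F$.

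Now $\Delta$ is spanned by two smaller faces $\Delta_1,\Delta_2$ glued along $\alpha$, and $\Delta'$ by corresponding faces $\Delta_1',\Delta_2'$. Each member of $\mathcal F$ lies in one of the two faces, and both faces have 2-connected graphs. By induction, admissible flips turn $\Delta_1$ into $\Delta'_1$. Each of them extends to the whole simplex if we add the vertices of $\Delta_2$ to the set $E_{rs}$ containing the edge $\alpha$. The extension only translates $\Delta_2$. Treating $\Delta_2$ in the same way, we arrive at $\Delta'$. ∎

*Proof of Theorem 12.* Let $\mathcal F$ consist of the faces of $\Delta$ on the supports of the relations $c^s$, together with their edges. By Lemma 14, $\Delta'$ carries $\mathcal F$. If $\Gamma$ were disconnected, then $\mathcal A$ would be reducible. If $i$ were a cut vertex, then $\mathcal A^{H_i}$ would be reducible. So Lemma 15 applies.

At each stage, the equations $c^s$ define the complement and are supported on members of $\mathcal F$. Hence every admissible flip is a Cremona move. At the end, the coordinates are proportional to the $\ell'_j$ up to constant factors. ∎

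This completes the proof of the main theorem.

*Proof of Corollary 1.* The Euler characteristic shows that $\mathcal A'$ is irreducible, and $\mathcal A$ is prime. It suffices to show that a Cremona move does not change $L(\mathcal A)$, because the hypothesis depends only on the lattice.

A relation supported on $B$ is a sum of relations supported on pairs, so $B$ is independent. The matroid $\mathsf A/\{p,q\}$ is the direct sum of its restrictions to $E_{pq}-\{p,q\}$ and $E-E_{pq}$. The second summand has positive rank, since $|B|\ge3$. By hypothesis, the first has rank zero. So $B$ gives coordinates $x_p$ in which all other forms are multiples of forms $x_p-gx_q$. The move replaces each $g$ by $g^{-1}$.

A subset of the equations defines a graph on $B$. Each component contributes $1$ or $0$ to the dimension of the solution space, according as it does or does not have a solution with all coordinates nonzero. Inverting the coordinates preserves this condition. So all ranks are unchanged. ∎

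*Proof of Corollary 2.* Take the arrangements with equations
$$x_1x_2x_3x_4(x_1-x_2)(x_2-x_3)(x_3^2-x_4^2)(x_4^2-x_1^2)=0,$$
$$x_1x_2x_3x_4(x_1-x_2)(x_2^2-x_3^2)(x_3-x_4)(x_4^2-x_1^2)=0 .$$
The substitution $x_3\mapsto x_2x_4/x_3$ interchanges their complements. In each arrangement, and in each restriction to one of its planes, all coordinate forms occur and the binomial forms connect the coordinates. So both arrangements are prime.

Each has exactly two lines lying on four planes. In the first arrangement these two lines meet. In the second they are disjoint. ∎

It remains to treat reducible arrangements. The argument follows the idea of Mazur's stable equivalence theorem [18].

*Proof of Theorem 3.* We have $M(\mathcal A)=V\times(\mathbb C^*)^r$ with $r\ge1$, where $V$ is the product of the projective complements of the irreducible summands. The affine variety $V$ is parallelizable, and $\chi(V)\ne0$. Write $M(\mathcal A')=V'\times(\mathbb C^*)^{r'}$ in the same way.

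By the Künneth formula, a character of $H_1(V)\oplus\mathbb Z^r$ has nonzero twisted homology exactly when it is trivial on $\mathbb Z^r$. So a homotopy equivalence maps $\mathbb Z^r$ onto $\mathbb Z^{r'}$, and $r=r'$. Compose it with a shear $(v,t)\mapsto(v,u(v)t)$ for a suitable $u\colon V'\to(S^1)^r$. We may then assume that it also maps $H_1(V)$ onto $H_1(V')$. Passing to the $\mathbb Z^r$-covers gives $V\simeq V'$.

Let $e=d-r$. If $e\le1$, then $V$ and $V'$ are points or punctured lines, so they are diffeomorphic. Let $e\ge2$. The manifold $V\times\mathbb R$ is the interior of a compact parallelizable $(2e+1)$-manifold $P$ with handles of index at most $e$. Define $P'$ likewise.

By immersion theory [11], a homotopy equivalence $P\to\operatorname{int}P'$ is homotopic to an immersion. By general position, we may take it to be an embedding near the $e$-dimensional spine. Shrinking $P$, we obtain an embedding of $P$.

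The dual handles of $P$ and $P'$ have index at least three. So $Q=P'-\operatorname{int}P$ and its two boundary components all have the fundamental group of $P'$. By excision, $Q$ has no homology relative to $\partial P$ with group ring coefficients. By duality, the same is true relative to $\partial P'$. Hence $Q$ is an $h$-cobordism.

The product $Q\times S^1$ has zero Whitehead torsion [16] and dimension at least six. It is trivial by the $s$-cobordism theorem. Thus $P\times S^1$ is diffeomorphic to $P'\times S^1$. Taking interiors, we find that $V\times\mathbb C^*$ is diffeomorphic to $V'\times\mathbb C^*$. ∎
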